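\documentclass[12pt]{article}
\usepackage{latexsym,amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{conjecture}{Conjecture}
\newcommand{\qed}{\hfill $\Box$\medskip}
\newcommand{\proof}{\noindent{\bf Proof.}\ \ }
\begin{document}

\title{{\large A SHORT PROOF THAT PLANAR GRAPHS ARE\\
ACYCLICALLY EDGE $(\Delta+7)$-COLORABLE}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A proper edge coloring is acyclic if every cycle receives at least three
colors, and $a'(G)$ denotes the least number of colors in such a coloring of
$G$. Wang, Shu and Wang proved that $a'(G)\le\Delta+7$ for every planar graph
$G$ of maximum degree $\Delta$. We give a short proof of their theorem. It uses
four configurations and three discharging rules, treats all values of $\Delta$
at once, and relies on no outside result other than Euler's formula.
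\end{abstract}

\section{Introduction}

All graphs are finite and simple. An {\em acyclic edge $k$-coloring} of a graph
$G$ assigns colors from $\{1,\ldots,k\}$ to the edges so that adjacent edges
differ in color and no cycle is bichromatic. The least such $k$ is the {\em
acyclic chromatic index} $a'(G)$. We write $\Delta$ for the maximum degree. The
central problem on this parameter is due to Fiam\v{c}\'{\i}k \cite{F78} and to
Alon, Sudakov and Zaks \cite{ASZ01}.

\begin{conjecture}
Every graph $G$ satisfies $a'(G)\le\Delta+2$.
\end{conjecture}

Alon, McDiarmid and Reed \cite{AMR91} obtained the first linear bound,
$64\Delta$, and a recent preprint of Kirousis, Livieratos and Singh
\cite{KLS26} reaches $3.142(\Delta-1)+1$.

For planar graphs, Basavaraju et al.\,\cite{BCCHM11} proved the bound
$\Delta+12$, Guan, Hou and Yang \cite{GHY13} the bound $\Delta+10$, and Wang,
Shu and Wang \cite{WSW13} the bound $\Delta+7$. Later, Wang and Zhang
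\cite{WZ16} obtained $\Delta+6$, and Shu and Lin \cite{SL23} obtained
$\Delta+5$. Cranston \cite{C19} showed that $\Delta$ colors suffice when
$\Delta\ge4.2\times10^{14}$. The proofs in \cite{WSW13,WZ16,SL23} all rest on
long case analyses. Here we give a short proof of the bound $\Delta+7$; we do
not reprove the two later improvements.

The outline of the proof comes from earlier work. Deleting the $2$-vertices
before discharging, and counting colors with multiplicity around a vertex, go
back to \cite{BCCHM11}. Minimizing the number of colors common to the ends of
the uncolored edge is the method of \cite{GHY13,WSW13,WZ16}.
Claim~\ref{two} and the case $b=2$ of Claim~\ref{private} below appear in
\cite{GHY13,WSW13}, and our last recoloring is adapted from \cite{WSW13}. The
argument for $2$-vertices is that of \cite{WZ14,ABHK23}, and \cite{ABHK23} also
reduces $3$-vertices by using a neighbor that has few neighbors of large
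degree. Lemma~\ref{planar} is a variant of the light star theorems of van den
Heuvel and McGuinness \cite{HM03} and of Harant and Jendrol' \cite{HJ07}.

The savings over \cite{WSW13} come from three places. First, a vertex with six
neighbors of degree at least $6$ can pay for all its other neighbors. This
removes the delicate configurations at $2$-vertices and leaves two short cases
at $3$-vertices. Second, our rules use a parity argument at $7$- and
$11$-vertices. They avoid the hardest configuration of \cite{WSW13}, a
$5$-vertex with neighbors of degrees $6,6,7,7,7$, and they demand less of
$4$-vertices. Third, we fix a coloring of $G-v$ and choose the colors at $v$
together. One counting argument (Claim~\ref{block}) then replaces most of the
recolorings at $4$- and $5$-vertices.

We use the following notation. The degree of a vertex $v$ in $G$ is $d(v)$, and
the length of the boundary walk of a face $f$ is $d(f)$. A {\em $k$-vertex},
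{\em $k^+$-vertex} or {\em $k^-$-vertex} has degree exactly $k$, at least $k$
or at most $k$, and likewise for faces. The number of triangles of $G$
containing an edge $uv$ is $t(uv)$. A vertex is {\em small} if its degree is at
most $5$, and {\em big} otherwise. It is {\em rich} if it has at least six big
neighbors, and {\em poor} otherwise. In particular, small vertices are poor.

\section{A structural lemma}

\begin{lemma}\label{planar}
Every planar graph $G$ with at least one edge contains one of the following
configurations.

{\bf (A$_1$)}\ A $2^-$-vertex $v$ adjacent to a poor vertex $u$.

{\bf (A$_2$)}\ A $3$-vertex $v$ adjacent to a poor vertex $u$ with
$d(u)\le 8+t(uv)$.

{\bf (A$_3$)}\ A $4$-vertex $v$ with two neighbors whose degrees sum to at most
$15$.

{\bf (A$_4$)}\ A $5$-vertex $v$ with three neighbors whose degrees sum to at
most $18$.
\end{lemma}

\proof Suppose that none of them occurs. As (A$_1$) is absent, $G$ has a
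$3^+$-vertex. Let $H$ be a component of the subgraph induced by the
$3^+$-vertices, drawn in the plane. The words small, big, rich and poor, and
the degrees $d(x)$ of vertices, still refer to $G$. In $H$, a poor vertex keeps
all its neighbors and a rich vertex keeps all its big neighbors. Thus $H$ has
minimum degree at least $3$.

Give each vertex $x$ of $H$ the weight $d_H(x)-6$ and each face $f$ the weight
$2d(f)-6$. By Euler's formula the weights sum to $-12$. We shall redistribute
them so that none is negative, which is a contradiction.

For a big vertex $u$, put $p(u)=\frac12$ if $u$ is rich or $d(u)\ge11$. For the
other big vertices, $p(u)$ is given by the table
$$
\begin{array}{c|ccccc}
d(u)&6&7&8&9&10\\ \hline
p(u)&0&1/6&1/4&1/3&1/3
\end{array}
$$
Let $uv$ be an edge of $H$ with $u$ big and $v$ small. The following rules are
applied on each of the two {\em sides} of $uv$. Here $f$ is the face on that
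side, and $z$ is the neighbor of $u$ that comes next to $v$ on that side.

\medskip
\noindent{\bf (R1)}\ If $z$ is big, then $u$ sends $p(u)$ to $v$.

\noindent{\bf (R2)}\ If $z$ is small and $p(u)=\frac13$, then $u$ sends
$\frac16$ to $v$.

\noindent{\bf (R3)}\ If $d(f)\ge4$, then $f$ sends $\frac12$ to $v$.
\medskip

A $3$-face sends nothing, and a $4^+$-face $f$ sends at most
$d(f)/2\le2d(f)-6$.

Let $u$ be big, with $n=d_H(u)$ and with $s$ small neighbors in $H$. If
$p(u)=\frac13$, then $n\ge9$ and each pair of consecutive neighbors costs $u$
at most $\frac13$. So $u$ sends at most $n/3\le n-6$. Otherwise $u$ pays only
for the consecutive pairs with one small and one big member, so it sends at
most $2p(u)\min\{s,n-s\}$. If $u$ is rich, this is at most $s\le n-6$. If $u$
is poor, it is at most $2p(u)\lfloor n/2\rfloor$, which equals $n-6$ for
$n=6,7,8$ and is at most $n-6$ for $n\ge11$.

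It remains to show that a small vertex $v$ receives at least $6-d(v)$. Consider
the sides of the edges $uv$ with $u$ big. Call such a side {\em bad} if $f$ is
a $3$-face and $z$ is small. In that case $u$ and $z$ are consecutive neighbors
of $v$, so each small neighbor of $v$ accounts for at most two bad sides. By
(R1) and (R3), a side of $uv$ that is not bad brings $v$ at least $p(u)$.

\medskip
\noindent{\bf Case 1.}\ $d(v)=3$.

Every neighbor $u$ is rich or has $d(u)\ge9+t(uv)$, so it is big and no side is
bad. If $p(u)=\frac12$, then $uv$ brings at least $1$. Otherwise $p(u)=\frac13$
and $t(uv)\le1$. One side of $uv$ then lies on a $4^+$-face and brings at least
$\frac12+\frac16$, and the other brings at least $\frac13$. Hence $v$ receives
at least $3$.

\medskip
\noindent{\bf Case 2.}\ $d(v)=4$.

Any two neighbors have degree sum at least $16$. If all neighbors are
$8^+$-vertices, then $v$ receives at least $8\times\frac14=2$. If one has
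degree $6$ or $7$, then the others are $9^+$-vertices and bring at least
$6\times\frac13=2$. If one is small, then the others are $11^+$-vertices and
bring at least $(6-2)\times\frac12=2$.

\medskip
\noindent{\bf Case 3.}\ $d(v)=5$.

Any three neighbors have degree sum at least $19$, so at most two are
$6^-$-vertices. If no neighbor is small, then three $7^+$-neighbors bring at
least $6\times\frac16=1$. If exactly one is small, then $v$ has four
$7^+$-neighbors or three $8^+$-neighbors, and receives at least
$(8-2)\times\frac16=1$ or $(6-2)\times\frac14=1$. If two are small, then the
other three are $9^+$-vertices, and two of these are consecutive around $v$.
Each of the two corresponding edges has a side that is not bad, and so brings
at least $\min\{\frac12,\frac13+\frac16\}=\frac12$. \qed

\section{Acyclic chromatic indices}

Let $G$ have maximum degree at most $\Delta$, and put $k=\Delta+7$ and
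$C=\{1,\ldots,k\}$. Let $v$ be a vertex and $c$ an acyclic edge $k$-coloring of
$G-v$. For $x\ne v$, let $C(x)$ be the set of colors at $x$ in $G-v$, and let
$L(x)=C\setminus C(x)$ be the set of colors {\em missing} at $x$. Every
neighbor $x$ of $v$ satisfies
$$|C(x)|=d(x)-1\le\Delta-1\qquad\mbox{and}\qquad |L(x)|\ge8 .$$
Take distinct neighbors $x,y$ of $v$ and distinct colors $\alpha\in L(x)$,
$\beta\in L(y)$. We say that $(x,\alpha)$ and $(y,\beta)$ {\em conflict}, and
write $(x,\alpha)\sim(y,\beta)$, if $G-v$ has a path between $x$ and $y$ that
uses only the colors $\alpha$ and $\beta$. The next lemma restates the standard
facts on bichromatic paths (see \cite{BCCHM11}) in these terms.

\begin{lemma}\label{conflict}
{\rm (a)} Suppose that some of the edges $vx$ receive pairwise distinct colors
$\alpha_x\in L(x)$. The resulting coloring is acyclic if and only if no two of
the pairs $(x,\alpha_x)$ conflict.

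{\rm (b)} If $(x,\alpha)\sim(y,\beta)$, then $\alpha\in C(y)$ and
$\beta\in C(x)$. Moreover, $\alpha\in C(x')$, where $xx'$ is the edge of color
$\beta$ at $x$.

{\rm (c)} Given $x$, $\alpha$ and $\beta$, at most one $y$ satisfies
$(x,\alpha)\sim(y,\beta)$.
\end{lemma}

\proof A new bichromatic cycle consists of two edges $vx,vy$ and a path of
$G-v$ in their two colors, which gives (a). Since $\alpha$ is missing at $x$
and $\beta$ at $y$, the path of a conflict starts at $x$ with the colors
$\beta,\alpha$ and enters $y$ with the color $\alpha$. This gives (b). The path
cannot be extended at either end, so it is the component containing $x$ of the
subgraph colored $\alpha$ and $\beta$. This gives (c). \qed

\begin{theorem}[Wang, Shu and Wang \cite{WSW13}]
Every planar graph $G$ satisfies $a'(G)\le\Delta+7$.
\end{theorem}

\proof Fix $\Delta$ and $k=\Delta+7$. Suppose that some planar graph $G$ of
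maximum degree at most $\Delta$ has no acyclic edge $k$-coloring, and take one
with the fewest edges. It contains a configuration of Lemma~\ref{planar}. In
(A$_3$) and (A$_4$), let $u$ be a neighbor of $v$ of least degree. Take an
acyclic edge $k$-coloring of $G-uv$, and let $c$ be its restriction to $G-v$.
By Lemma~\ref{conflict}(a), the edges at $v$ other than $uv$ can be colored
without conflict. In each configuration we derive a contradiction.

\medskip
\noindent{\bf (A$_1$) and (A$_2$).}\ Call a color {\em safe} unless it lies on
an edge from $u$ to a big vertex. As $u$ is poor, all but at most five colors
are safe. Let $y\ne u$ be a neighbor of $v$ and let $\beta\in L(y)$ be safe.
Say that $(y,\beta)$ {\em excludes} a color $\gamma\in L(u)$ if $\gamma=\beta$
or $(u,\gamma)\sim(y,\beta)$. Lemma~\ref{conflict}(b) gives the following.

\medskip
\noindent($*$)\ If $\beta\in L(u)$, then only $\beta$ is excluded. Otherwise
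$\beta=c(uw)$ for a small vertex $w$, and the excluded colors lie in
$C(w)\setminus\{\beta\}$, a set of size at most $4$.
\medskip

This settles (A$_1$). Give the edge at $v$ other than $uv$, if there is one, a
safe color missing at its other end. Then give $uv$ a color of $L(u)$ that is
not excluded.

In (A$_2$), let $u,x,y$ be the neighbors of $v$.

\medskip
\noindent{\bf Case 1.}\ There is a color $\alpha\in L(x)\cap L(y)$.

For each of the at least seven colors $\gamma\in L(u)\setminus\{\alpha\}$, the
pair $(u,\gamma)$ conflicts with at most one of $(x,\alpha)$ and $(y,\alpha)$,
by Lemma~\ref{conflict}(c). By symmetry, we may take a set
$\Gamma\subseteq L(u)\setminus\{\alpha\}$ of four colors $\gamma$ with
$(u,\gamma)\not\sim(x,\alpha)$. Choose a safe color
$\beta\in L(y)\setminus\{\alpha\}$. Since $\alpha\in L(y)$, we have
$(x,\alpha)\not\sim(y,\beta)$. So we can color $vx,vy,vu$ with $\alpha$,
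$\beta$ and a color of $\Gamma$, unless $(y,\beta)$ excludes all of $\Gamma$.

In that event ($*$) gives $\beta=c(uw)$ and $C(w)=\Gamma\cup\{\beta\}$. Recolor
$uw$ with a color of $L(u)\setminus(\Gamma\cup\{\alpha\})$. The coloring of
$G-v$ stays proper, and it stays acyclic because $u$ and $w$ share no other
color. The color classes of $\Gamma\cup\{\alpha\}$ are unchanged, and $\beta$
is now missing at $u$. Hence no color of $\Gamma$ is excluded any longer, and
we finish as before.

\medskip
\noindent{\bf Case 2.}\ $L(x)\cap L(y)=\emptyset$.

Here $|L(x)\cup L(y)|\ge16$, while $|C(u)|\le7+t(uv)\le9$. Let $\alpha,\beta$
be colors for $vx,vy$ without conflict. Choose $\gamma\in L(x)\cup L(y)$
outside $C(u)\cup\{\alpha,\beta\}$, say $\gamma\in L(y)$. Then
$(u,\gamma)\not\sim(y,\beta)$, so we must have $(u,\gamma)\sim(x,\alpha)$. By
Lemma~\ref{conflict}, $\alpha\in C(u)$ and $(y,\gamma)\not\sim(x,\alpha)$. If
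there were a color $\eta\in L(x)\cap L(u)$, then by Lemma~\ref{conflict}(b) we
could color $vx,vy,vu$ with $\alpha,\gamma,\eta$. Therefore
$L(x)\subseteq C(u)$.

It follows that $C(u)$ contains at most one color of $L(y)$, so there is a
color $\gamma'\ne\gamma$ in $L(y)\cap L(u)$. Also, since
$|L(x)|+t(uv)>|C(u)|$, one of the $t(uv)$ edges from $u$ to $\{x,y\}$ has a
color $\varepsilon\in L(x)$. This edge can only be $uy$. Color $vx,vy,vu$ with
$\varepsilon,\gamma,\gamma'$. Both $\gamma$ and $\gamma'$ are missing at $u$
and at $y$, so the edge $uy$ is an entire component of the subgraph of $G-v$
colored $\varepsilon,\gamma,\gamma'$. Hence there is no conflict.

\medskip
\noindent{\bf (A$_3$) and (A$_4$).}\ Put $d=d(v)$, and let
$v_0=u,v_1,\ldots,v_{d-1}$ be the neighbors of $v$. The choice of $u$ gives
$d(u)+d\le11$. For a color $\gamma$, let $m(\gamma)$ be the number of sets
$C(v_0),\ldots,C(v_{d-1})$ that contain $\gamma$. Bounding two of the degrees
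by $\Delta$, we obtain
\begin{equation}\label{sum}
M:=\sum_{\gamma\in C}m(\gamma)=\sum_{i=0}^{d-1}\bigl(d(v_i)-1\bigr)\le
\begin{cases}2k-3&\text{if } d=4,\\ 2k-1&\text{if } d=5.\end{cases}
\end{equation}
We shall show that $M$ is larger than this.

A {\em choice} is an assignment of distinct colors $c_i\in L(v_i)$ to the edges
$vv_i$, $1\le i\le d-1$, without conflict. It is {\em optimal} if the number
$b$ of colors $c_i$ in $C(u)$ is as small as possible. What follows applies to
every optimal choice, numbered so that $c_1,\ldots,c_b\in C(u)$. The colors of
$F=L(u)\setminus\{c_1,\ldots,c_{d-1}\}$ are called {\em free}, and
\begin{equation}\label{free}
|F|=k-(d(u)-1)-(d-1-b)\ge\Delta+b-2 .
\end{equation}
For $j\ge1$, say that $v_j$ {\em blocks} a free color $\gamma$ {\em at} $v_i$
if $(v_i,\gamma)\sim(v_j,c_j)$. By Lemma~\ref{conflict}, this implies that
$\gamma\in C(v_j)$, that $c_j\in C(v_i)$, and that $v_j$ blocks $\gamma$ at no
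other vertex. In particular, only $v_1,\ldots,v_b$ can block a color at $u$.

\begin{claim}\label{block}
A free color $\gamma$ is blocked at each of the vertices $v_0,\ldots,v_b$ at
which it is missing. Hence it is missing at no more than $m(\gamma)$ of them.
\end{claim}

\proof If $\gamma$ is missing but not blocked at $v_i$, put it on $vv_i$. This
completes the coloring of $G$ if $i=0$, and lowers $b$ if $1\le i\le b$. The
second statement holds because different vertices need different blockers.
\qed

\begin{claim}\label{two}
$b\ge2$.
\end{claim}

\proof As $\Delta\ge4$, a free color exists by (\ref{free}). It is blocked at
$u$, so $b\ge1$. Suppose that $b=1$, and let $c(uu')=c_1$. Then $v_1$ blocks
every free color at $u$, so Lemma~\ref{conflict}(b) gives $F\subseteq C(v_1)$
and $F\subseteq C(u')\setminus\{c_1\}$. By (\ref{free}), both inclusions are
equalities and $d(u)=11-d\ge6$. Note that $u'$ has degree $\Delta$ in $G-v$,
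and so is not adjacent to $v$.

Take $\sigma\in C(u)\setminus\{c_1\}$, and give $uu',vv_1,uv$ the colors
$c_2,\sigma,c_1$. This is a proper coloring of $G$. All other edges at $u'$ and
$v_1$ have colors in $F$, and no edge at $u$ or $v$ does. So neither $uu'$ nor
$vv_1$ lies on a bichromatic cycle. A bichromatic cycle through $uv$ would have
$c_2$ or $\sigma$ as its second color, and would thus contain $uu'$ or $vv_1$.
The coloring is therefore acyclic, a contradiction. \qed

Now $|F|\ge\Delta$, so some free color is missing at each $v_i$. Also,
Claim~\ref{block} gives $b+1-m(\gamma)\le m(\gamma)$ for $\gamma\in F$. From
these two facts and Claim~\ref{block} we get
\begin{equation}\label{twice}
C(v_i)\not\subseteq F\ \text{ for } 1\le i\le b,\qquad\text{and}\qquad
m(\gamma)\ge2\ \text{ for } \gamma\in F.
\end{equation}

Call a color $\sigma\in C(u)$ {\em private} if $m(\sigma)=1$, and let $\ell$ be
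the number of private colors. A private color is missing at every $v_i$ with
$i\ge1$. By Lemma~\ref{conflict}(b), when it is placed on such an edge $vv_i$,
it can conflict only with the color of $uv$.

\begin{claim}\label{private}
$\ell<b$.
\end{claim}

\proof Suppose that $\sigma_1,\ldots,\sigma_b$ are distinct private colors, and
let $c(uu')=\sigma_1$. Since $|F|\ge\Delta$, there is a color
$\gamma\in F\setminus C(u')$; put it on $uv$. Recolor $vv_1,\ldots,vv_b$ with
one of the $b$ cyclic shifts of $(\sigma_1,\ldots,\sigma_b)$. The only possible
conflicts have the form $(u,\gamma)\sim(v_i,\sigma_j)$. By
Lemma~\ref{conflict}(b) there is none with $j=1$, and by
Lemma~\ref{conflict}(c) each $j\ge2$ spoils at most one shift. So some shift
colors $G$ acyclically, a contradiction. \qed

\begin{claim}\label{pair}
Let $b=2$ and $i\in\{1,2\}$, and put $F_i=F\cap L(v_i)$. Every color of $F_i$
is blocked at $u$ by $v_{3-i}$, and at $v_i$ by some $v_j$ with $j\ge3$.
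Moreover, $C(v_i)$ contains some $c_j$ with $j\ge3$, and $|F_i|\ge2$.
\end{claim}

\proof By (\ref{twice}), $|F_i|\ge\Delta-(\Delta-2)=2$. By Claim~\ref{block}, a
color of $F_i$ is blocked at $u$ and at $v_i$. It is missing at $v_i$, so its
blocker at $u$ is $v_{3-i}$. Any blocker $v_j$ at $v_i$ therefore has $j\ge3$,
and $c_j\in C(v_i)$. \qed

This settles (A$_3$). If $b=3$, then every color lies in $F\cup C(u)$. If
$b=2$, then the only other color is $c_3$, and $m(c_3)\ge2$ by
Claim~\ref{pair}. In both cases $m(\gamma)\ge2$ unless $\gamma$ is private. So
$M\ge2k-\ell\ge2k-2$, contrary to (\ref{sum}).

In (A$_4$) we have $d=5$, and there are two cases.

\medskip
\noindent{\bf Case 1.}\ $b\ge3$.

Every free color $\gamma$ lies in at least two of $C(v_1),C(v_2),C(v_3)$.
Otherwise $m(\gamma)\le2$, although $\gamma$ is missing at three of
$v_0,\ldots,v_3$, contrary to Claim~\ref{block}. By (\ref{twice}), each of
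these three sets also contains a color outside $F$. Since $|C(v_4)|\ge|C(u)|$
and $|F|+|C(u)|\ge k-1$, we get
$$M\ge2|F|+3+2|C(u)|\ge2k+1,$$
contrary to (\ref{sum}).

\medskip
\noindent{\bf Case 2.}\ $b=2$.

Here $\ell\le1$, and $C$ is the disjoint union of $F$, $C(u)$ and
$\{c_3,c_4\}$. We show that, for a suitable optimal choice and numbering,
\begin{equation}\label{goal}
F_1\subseteq C(v_3)\cap C(v_4)\qquad\text{and}\qquad
m(c_3)+m(c_4)\ge2+\ell .
\end{equation}
As $F_1\subseteq C(v_2)$ by Claim~\ref{pair}, each $\gamma\in F_1$ then has
$m(\gamma)=3$. Hence
$$M\ge2(k-2)-\ell+|F_1|+m(c_3)+m(c_4)\ge2k,$$
contrary to (\ref{sum}).

{\bf (2.1)}\ Suppose that $\ell=0$. The inequality in (\ref{goal}) follows from
Claim~\ref{pair}. Since $M<2k$, some color lies in at most one set $C(v_i)$,
and it can only be $c_3$ or $c_4$. By symmetry, let $m(c_4)\le1$ and
$c_4\notin C(v_1)$. Then any $\gamma\in F_1$ is blocked at $u$ by $v_2$ and at
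$v_1$ by $v_3$, and it is missing at $v_1$. So none of $v_1,v_2,v_3$ blocks it
at $v_4$. If $\gamma$ were missing at $v_4$, then replacing $c_4$ by $\gamma$
would give an optimal choice in which the old color $c_4$ is free, contrary to
(\ref{twice}). Thus $\gamma\in C(v_3)\cap C(v_4)$, and (\ref{goal}) holds.

{\bf (2.2)}\ Suppose that $\ell=1$, and let $\sigma$ be the private color. By
symmetry $\sigma\ne c_2$. Replacing $c_1$ by $\sigma$ keeps the choice optimal,
so we may assume that $c_1=\sigma$. We show that every $\gamma\in F_1$ is
blocked at $v_1$ by both $v_3$ and $v_4$. Suppose, say, that $v_4$ does not
block it there. Take $\gamma'\in F_2$, so that $(u,\gamma')\sim(v_1,\sigma)$
and in particular $\gamma'\ne\gamma$. Color
$$vu,\ vv_1,\ vv_2,\ vv_3,\ vv_4\qquad\text{with}\qquad
\gamma',\ \gamma,\ c_2,\ \sigma,\ c_4 .$$
The pair $(v_3,\sigma)$ could conflict only with $(u,\gamma')$, and
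Lemma~\ref{conflict}(c) rules this out. The pair $(u,\gamma')$ has no other
conflict, since $\gamma,c_4\in L(u)$ and $\gamma'\in L(v_2)$. Finally, neither
$v_4$ nor $v_2$ blocks $\gamma$ at $v_1$, as $v_2$ blocks it at $u$. So $G$ is
colored acyclically, a contradiction.

It follows that $F_1\subseteq C(v_3)\cap C(v_4)$ and $c_3,c_4\in C(v_1)$. By
Claim~\ref{pair}, $C(v_2)$ also contains $c_3$ or $c_4$, so
$m(c_3)+m(c_4)\ge3$. This proves (\ref{goal}), and with it the theorem. \qed

\end{document}
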